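\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newcommand{\bigO}{\ensuremath{\mathrm{O}}}

\title{\textbf{Space-Efficient Hierholzer in Two Sweeps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of a theorem of Grigorescu, Ismaili Alaoui, Nakajima,
Shirazi Mofrad, and Wild (2026): from the read-only adjacency arrays of an
undirected Eulerian multigraph with $n$ vertices and $m$ edges, an Eulerian tour
can be written out in order in $\bigO(m)$ time with $\bigO(n)$ words of memory.
Our algorithm runs one short procedure twice. The procedure reads edges into a
buffer of size $2n$, and whenever the buffer fills, it writes out all but a forest
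with a single call to the textbook Hierholzer algorithm. Parallel edges and loops
need no separate treatment.
\end{abstract}

\section{Introduction}
\label{s:introduction}

We revisit the problem of writing out an \emph{Eulerian tour} of an undirected
multigraph when there is too little memory to mark the edges already used.
Grigorescu, Ismaili Alaoui, Nakajima, Shirazi Mofrad, and Wild~\cite{GINSW26}
recently solved it in linear time. We give a simpler algorithm and proof for their
theorem, in the same model.

\begin{theorem*}[Main]
Suppose an undirected Eulerian multigraph $G$ with $n$ vertices and $m$ edges is
given by adjacency arrays that are read-only, unsorted, and carry no edge
identifiers. Then a deterministic algorithm can write an Eulerian tour of $G$, edge
by edge in traversal order, to an append-only stream in $\bigO(m)$ time with
$\bigO(n)$ words of working memory.
\end{theorem*}

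\paragraph{Previous Work.}
Hierholzer's algorithm~\cite{HW73} takes linear time, but its textbook
implementations store $\Theta(m)$ words. Hagerup, Kammer, and Laudahn~\cite{HKL19}
lower this to $\bigO(m)$ bits. Glazik, Schiemann, and Srivastav~\cite{GSS23} need
only $\bigO(n\lg n)$ bits and one pass, but they describe the tour by a successor
function and do not prove a linear time bound. Ismaili Alaoui, Plump, and
Wild~\cite{IPW26} prove the directed analogue of the theorem.
Table~\ref{t:comparison} lists these bounds.

The only earlier proof of the undirected theorem that we know of is that of
Grigorescu et al.~\cite{GINSW26}. A setup phase adds a forest to a spanning tree to
obtain a \emph{skeleton}, a circuit of length $\bigO(n)$ through all vertices. A
main phase numbers the vertices by first appearance on the skeleton and attaches
one circuit at each of them, carrying along a forest of unused edges. To reach
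linear time, it processes batches of whole neighbourhoods. In a multigraph even one
neighbourhood may not fit in memory, so parallel edges are counted, compressed into
virtual edges according to the parity of their number, and expanded on output.

\paragraph{Our Results.}
We keep the skeleton, the reading order, the leftover forest, and the use of
batches from~\cite{GINSW26}. We give up constructing a circuit for each vertex, and
we merge the two phases into one procedure, the \emph{sweep}. This removes three
parts of the earlier proof.
\begin{itemize}
\item \emph{Assigning circuits to vertices.} A batch, less its leftover forest, is
  joined with a stretch of the skeleton into one small graph, and we write any
  Eulerian walk of it with the right ends. There is no renumbering, no partition
  into circuits, and no interleaving.
\item \emph{The multigraph case.} A batch can now end in the middle of an adjacency
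  array. It therefore always fits in memory, and virtual edges are not needed.
\item \emph{A separate setup algorithm.} The forest that completes the skeleton is
  what a sweep leaves over. We never search an implicitly represented difference of
  two graphs, so we need neither the reordered lists that support such a search nor
  a low-space version of the Forest Lemma.
\end{itemize}
Some of the shared ideas are older. Making a spanning tree even with edges from a
second, disjoint tree is an argument of Jaeger~\cite{Jae79}. Glazik et
al.~\cite{GSS23} remove cycles from an edge stream so that only a forest is stored.
Zelke~\cite{Zel07} obtains constant time per streamed edge by rebuilding a sparse
subgraph once every $n$ edges.

\begin{table}
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Algorithm} & \textbf{Setting} & \textbf{Time} & \textbf{Space (bits)}\\
\midrule
Hagerup et al.~\cite{HKL19} & undirected & $\bigO(m)$ & $\bigO(m)$\\
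Glazik et al.~\cite{GSS23} & one pass, successor function & no linear bound & $\bigO(n\lg n)$\\
Ismaili Alaoui et al.~\cite{IPW26} & directed & $\bigO(m)$ & $\bigO(n\lg m)$\\
Grigorescu et al.~\cite{GINSW26} & undirected & $\bigO(m)$ & $\bigO(n\lg m)$\\
\textbf{This paper} & undirected & $\bigO(m)$ & $\bigO(n\lg n+\lg m)$\\
\bottomrule
\end{tabular}
\caption{Eulerian tours in small space. For our bound in bits, see
Section~\ref{s:conclusion}.}
\label{t:comparison}
\end{table}

\section{Preliminaries}
\label{s:preliminaries}

\paragraph{Definitions.}
All graphs are multigraphs on the vertices $1,\ldots,n$. The symbols $+$, $-$, and
$\subseteq$ refer to edge multiplicities, and $|H|$ is the number of edges of $H$.
A loop adds two to the degree of its vertex. A graph is \emph{even} if it has no
vertex of odd degree. Loops and pairs of parallel edges count as cycles, and a
\emph{forest} is a graph without cycles. A forest has fewer than $n$ edges. If it
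has any edge then it has a leaf, so \emph{an even forest has no edges}.

A \emph{walk} is any sequence of vertices $(v_0,\ldots,v_k)$ with $k\ge 0$. Its
\emph{ends} are $v_0$ and $v_k$, in this order, and it is \emph{spanning} if every
vertex occurs in it. We also regard the walk as the graph formed by the $k$ edges
$v_{i-1}v_i$; these need not be edges of the input. If that graph equals $K$, the
walk is an \emph{Eulerian walk} of $K$, and an \emph{Eulerian tour} if also
$v_0=v_k$. As in~\cite{GINSW26}, the input $G$ has no isolated vertices. Since it
has an Eulerian tour, it is connected and even, and $m\ge n$.

We use the textbook form of \emph{Hierholzer's algorithm}~\cite{HW73}: if $K$ is
held in working memory, all its edges lie in the component of a vertex $x$, and
$K+xy$ is even, then an Eulerian walk of $K$ from $x$ to $y$ can be found in
$\bigO(n+|K|)$ time and words. Here $x=y$ is allowed, in which case $xy$ is a loop.

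\paragraph{Computational Model.}
The read-only array $A(v)$ holds, in arbitrary order, one entry $w$ for each edge
$vw$ of $G$. In particular, a loop has a single entry, and parallel edges have equal
entries. We use a word RAM in which a word can hold a vertex or an array position.
Walks are written to the output as sequences of edges $(v_{i-1},v_i)$. Neither the
input nor the output counts towards working memory.

\paragraph{Multigraph Subtraction.}
Let $H\subseteq G$ be stored in the same format as $G$. We list the edges of $G-H$
at a vertex $v$ with a table of counters $c[1..n]$, initially zero
(cf.~\cite{GINSW26}). First increment $c[w]$ for each edge $vw$ of $H$. Then, for
each entry $w$ of $A(v)$, decrement $c[w]$ if it is positive, and report $vw$
otherwise. Because $H\subseteq G$, this takes $\bigO(|A(v)|)$ time and returns every
counter to zero.

\paragraph{Forest Lemma.}
The following fact is folklore. We need it only for graphs that fit in memory.

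\begin{lemma*}[Forest]
For a graph $B$ held in working memory, $\bigO(n+|B|)$ time and words suffice to
find a forest $F\subseteq B$ with $B-F$ even.
\end{lemma*}
\begin{proof}
Compute a rooted spanning tree of each component of $B$, and start with $F$ empty.
Visit the non-root vertices, children before parents. If the current vertex has odd
degree in $B-F$, add its parent edge to $F$. Its degree in $B-F$ is now even, and no
later step changes it. The roots end up even as well, since the degrees in $B-F$ sum
to an even number over each component of~$B$.
\end{proof}

\section{Algorithm}
\label{s:algorithm}

We first state what a sweep achieves and deduce the theorem. We then implement the
sweep.

\subsection{Overview}

A sweep follows a given spanning walk and absorbs into it all of $G-H$ except a
forest.

\begin{lemma*}[Sweep]
Let a graph $H\subseteq G$ and a spanning walk $W$ be stored, each with at most $2n$
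edges. In $\bigO(m)$ time and $\bigO(n)$ words, we can
\begin{enumerate}
\item[(a)] find a forest $F\subseteq G-H$ such that $G-H-F$ is even, and
\item[(b)] write an Eulerian walk of $W+(G-H-F)$ with the same ends as $W$.
\end{enumerate}
\end{lemma*}

\begin{proof}[Proof of the Main Theorem]
Find a spanning tree $T$ of $G$ by breadth-first search. Sweep with $H=T$ and
$W=(1,2,\ldots,n)$, suppressing the output, and add the resulting forest to $T$.
This gives a connected graph $S\subseteq G$ with fewer than $2n$ edges, and $G-S$ is
even by~(a). Hence $S$ is even too, and Hierholzer's algorithm finds an Eulerian
tour of $S$, the skeleton.

Sweep again, with $H=S$ and with the skeleton as $W$, and let $F$ be the resulting
forest. Both $G-S$ and $G-S-F$ are even, so $F$ is an even forest and has no edges.
By~(b), this sweep writes an Eulerian tour of $S+(G-S)=G$. Every step takes
$\bigO(m)$ time and $\bigO(n)$ words.
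\end{proof}

\subsection{Linear Time Implementation}

We prove the Sweep Lemma using Algorithm~\ref{a:sweep}. It keeps a buffer $B$ of
edges that have been read but not yet written, and the stretch $P$ of $W$ that has
been followed but not yet written.

\begin{algorithm}[ht]
\caption{The sweep.}
\label{a:sweep}
\begin{algorithmic}[1]
\Procedure{Sweep}{$H,W$}
  \State start with $B$ and $P$ empty and all vertices unmarked
  \For{each term $v$ of the sequence $W$, in order}
    \State append $v$ to $P$
    \If{$v$ is unmarked}
      \For{each edge $vw$ of $G-H$ with $w$ unmarked}
        \State add $vw$ to $B$
        \State \textbf{if} $|B|=2n$ \textbf{then} \textsc{Flush}
      \EndFor
      \State mark $v$
    \EndIf
  \EndFor
  \State \textsc{Flush}
  \State \Return $B$
\EndProcedure
\Statex
\Procedure{Flush}{}
  \State find a forest $F\subseteq B$ with $B-F$ even \Comment{Forest Lemma}
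  \State write an Eulerian walk of $P+(B-F)$ with the same ends as $P$
         \label{l:write} \Comment{Hierholzer}
  \State $B\gets F$; \ $P\gets(\text{the last vertex of }P)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.}
We first show that the walk in line~\ref{l:write} exists. Whenever a flush begins,
\begin{equation}\label{eq:invariant}
  \text{every cycle in $B$ contains a vertex of $P$.}
\end{equation}
Indeed, $B$ was a forest after the previous flush (or at the start), and every edge
added since then has an endpoint on $P$. Now $B-F$ is even, so each of its
components that has an edge contains a cycle, and thus meets $P$
by~\eqref{eq:invariant}. Let $x$ and $y$ be the ends of $P$. Then all edges of
$K=P+(B-F)$ lie in the component of $x$. Moreover, $K+xy$ is even, being the sum of
the closed walk $P+xy$ and the even graph $B-F$. So Hierholzer's algorithm applies.

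Each edge of $G-H$ enters $B$ exactly once, namely when the spanning walk $W$ first
reaches one of its endpoints. This includes loops, since $v$ is marked only after
its edges are listed. Edges leave $B$ only in the even graphs $B-F$ removed by
flushes. These graphs therefore add up to $G-H$ minus the returned forest, which
proves~(a). The stretches $P$ at successive flushes concatenate to $W$, and each
written walk has the same ends as its stretch. So the written walks concatenate to
one walk with the same ends as $W$. Its edges are those of $W$ together with those
removed from $B$, which proves~(b).

\paragraph{Analysis.}
Each of $H$, $W$, $B$, and $P$ has at most $2n$ edges. Hence a sweep uses $\bigO(n)$
words, and a flush takes $\bigO(n)$ time. Every flush but the last removes more than
$n$ edges from $B$, so there are at most $m/n+1$ flushes. The remaining work is to
follow $W$ and to scan each adjacency array once. The total time is
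$\bigO(m+n)=\bigO(m)$, which completes the proof of the Sweep Lemma.\qed

\section{Conclusion}
\label{s:conclusion}

One breadth-first search and two runs of the same sweep suffice to write an Eulerian
tour in linear time and $\bigO(n)$ words. The algorithm reads each adjacency array
three times, from front to back, and has only one array open at any moment. Apart
from its position in that array, it stores only numbers of size $\bigO(n)$. Its
memory is thus $\bigO(n\lg n+\lg m)$ bits, however large the edge multiplicities
are.

The proof also covers the extension to Eulerian walks noted in~\cite{GINSW26}. If
$G$ is connected and has exactly two vertices of odd degree, then the same two
vertices are the odd ones in $S$, because $G-S$ is even. We take an Eulerian walk of
$S$ as $W$ in the second sweep and change nothing else.

\end{document}
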